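\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ft}{\mathrm{t}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oE}{\overline{E}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
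\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Laplacian comparison for minimal boundaries]{A variational proof of the Laplacian comparison for minimal boundaries in $\RCD(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The goal of this note is to give a short proof of the sharp Laplacian bound, due to Mondino and Semola, for the distance from a locally perimeter minimizing set in an $\RCD(K,N)$ space. We approximate the distance by maximizers of a quadratic functional on $1$-Lipschitz functions, and we compare each maximizer with its own heat flow. This yields a distributional bound directly, with no viscosity theory, no heat kernel estimates and no fine theory of sets of finite perimeter. The argument covers the global and the local statement, for every $K$ and every reference measure.
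\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold with non-negative Ricci curvature, the distance from a minimal hypersurface is superharmonic away from the hypersurface \cite{Wu}. Unlike the vanishing of the mean curvature, this property can be formulated on a metric measure space. Mondino and Semola \cite{MS} proved that it holds, in a sharp form for each lower Ricci bound, for local perimeter minimizers in $\RCD(K,N)$ spaces. They deduced extensions of the theorems of Frankel and Simons, as well as Minkowski estimates for singular sets.

The aim of this note is to show that their comparison theorem follows from an elementary variational argument.

\subsection{The Laplacian comparison for minimal boundaries}

Throughout, $(X,\dist,\meas)$ is an $\RCD(K,N)$ space with $K\in\setR$, $1<N<\infty$ and $\supp\meas=X$. Sets of locally finite perimeter $E\subset X$ are non-empty and, as in \cite{MS}, normalized by discarding a negligible subset so that
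\begin{equation}\label{eq:norm}
\meas(E\cap B_r(z))>0\quad\text{for all $z\in\oE$ and $r>0$}\,.
\end{equation}

\begin{definition}\label{def:min}
A set of locally finite perimeter $E$ is \emph{inner minimizing} in an open ball $B$ if
\[
\Per(E,B)\le\Per(F,B)\quad\text{for every Borel set $F\subset E$ with $E\setminus F\Subset B$}\,.
\]
It is \emph{locally inner minimizing} in an open set $\Omega$ if each point of $\Omega$ is the centre of a ball in which $E$ is inner minimizing.
\end{definition}

The locally perimeter minimizing sets of \cite[Definition 5.1]{MS} satisfy the same inequality without the restriction $F\subset E$. In particular, they are locally inner minimizing.

Let $c$ solve $c''+\frac{K}{N-1}c=0$ with $c(0)=1$ and $c'(0)=0$, and let $I_{K,N}$ be the largest interval around $0$ on which $c>0$. On $I_{K,N}$ we consider the comparison function
\begin{equation}\label{eq:t}
\ft_{K,N}(s):=(N-1)\frac{c'(s)}{c(s)}=
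\begin{cases}
-\sqrt{K(N-1)}\,\tan\big(s\sqrt{K/(N-1)}\big)&\text{if }K>0\,,\\
0&\text{if }K=0\,,\\
\sqrt{-K(N-1)}\,\tanh\big(s\sqrt{-K/(N-1)}\big)&\text{if }K<0\,.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space and let $E\subset X$ be locally inner minimizing in an open set $\Omega$. Denote by $\dist_{\oE}$ the distance function from $\oE$, and set
\[
\cK:=\{x\in X\,:\,\dist_{\oE}(x)=\dist(x,y)\text{ for some }y\in\Omega\cap\partial E\}\,.
\]
Then $\dist_{\oE}\in I_{K,N}$ holds $\meas$-a.e.\ on $\cK\setminus\oE$ and, as measures,
\begin{equation}\label{eq:main}
\bDelta\dist_{\oE}\le(\ft_{K,N}\circ\dist_{\oE})\,\meas\quad\text{on $\cK\setminus\oE$}\,.
\end{equation}
In particular, the bound holds in the sense of distributions on every open subset of $\cK\setminus\oE$, and on all of $X\setminus\oE$ when $\Omega=X$.
\end{theorem}

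For $\meas=\mathscr{H}^N$ this is \cite[Theorems 1.2 and 5.2]{MS}, in the stronger form of Remark 5.3 therein. It was also noticed in \cite{MS} that inner competitors suffice. The extension to a general reference measure is due to Gigli, Mondino and Semola \cite{GMS}. The contribution of this note is the proof.

\begin{remark}[Other notions of Laplacian bounds]
In \cite{MS} the bound may be read in any of several equivalent senses, the distributional one among them. The equivalence is a separate theorem (see \cite[Section 3]{MS} and \cite{GMS}), which we neither use nor reprove.
\end{remark}

\begin{remark}[The case $N=1$]
An $\RCD(K,1)$ space is $\RCD(K,N)$ for every $N>1$, so we can let $N\downarrow1$ in Theorem \ref{thm:main}. If $K\le0$ we get $\bDelta\dist_{\oE}\le0$ on $\cK\setminus\oE$. If $K>0$ we get that this set is negligible.
\end{remark}

\subsection{Outline of the strategy and comparison with previous proofs}

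The proof in \cite{MS} develops ideas of Caffarelli--C\'ordoba \cite{CC} and Petrunin \cite{Petrunin}, and proceeds by contradiction. If the bound fails, some function with too large a Laplacian touches $\dist_{\oE}$ from below. A sup-convolution moves the contact point to $\partial E$, and cutting $E$ along a level set of the new function decreases the perimeter. Three tools make this rigorous:
\begin{itemize}
\item the equivalence of distributional, viscous and pointwise heat flow bounds on the Laplacian, which rests on potential theory, regularity for the Poisson equation and Gaussian heat kernel estimates;
\item the preservation of Laplacian bounds by the Hopf--Lax semigroup;
\item the fine theory of sets of finite perimeter of \cite{BPS1,BPS2}, including Gauss--Green formulae with normal traces and their behaviour under cut and paste.
\end{itemize}
In \cite{GMS} the proof of the first item is shortened and generalized, while the geometric argument stays essentially the same. The same scheme is adapted to isoperimetric sets in \cite{APPS}.

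Our proof needs none of these tools. Let us describe it formally for $K=0$. Given a test function $\rho\ge0$ supported outside $\oE$, we let $u=u_\eps$ maximize
\[
\int_X u\rho\di\meas-\frac1{2\eps}\int_E u^2\di\meas
\]
among non-negative $1$-Lipschitz functions. The distance $\dist_{\oE}$ is the largest $1$-Lipschitz function vanishing on $E$, so $u_\eps\to\dist_{\oE}$ on $\supp\rho$ as $\eps\downarrow0$. Away from $\supp\rho$ it pays for $u$ to decrease as fast as possible, so $\abs{\nabla u}\in\{0,1\}$ on $E$. Then
\begin{equation}\label{eq:formal}
\begin{split}
\eps\int_X\rho\,\Delta u\di\meas\le\int_E u\,\Delta u\di\meas
&\le\int_X u\di\Per_E-\int_E\abs{\nabla u}^2\di\meas\\
&\le\int_E\big(\abs{\nabla u}-\abs{\nabla u}^2\big)\di\meas=0\,.
\end{split}
\end{equation}
The first inequality holds because the heat flow of $u$ is a competitor for $u$. The second is an integration by parts. The third is the minimality of $E$ against the sets $E\setminus\{u\ge s\}$, integrated in $s$. Letting $\eps\downarrow0$ gives $\Delta\dist_{\oE}\le0$. The gain is that we never need a pointwise bound on $\Delta u$, nor any information on an individual level set.

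The new ingredient is the choice of $u$. Cutting along level sets of a sup-convolution comes from the works cited above, and the Lipschitz contraction of the heat flow is also the source of the Hopf--Lax principle in \cite{MS}. Testing a variational inequality with a regularization that preserves the constraint is a classical device of Brezis and Stampacchia \cite{BS}, close to the flow interchange technique of \cite{MMS}.

For general $K$, the argument gives $\Delta\dist_{\oE}\le-K\dist_{\oE}$ near $\Omega\cap\partial E$. We pass from this to the sharp bound as in Steps 2, 6 and 7 of the proof of \cite[Theorem 5.2]{MS}, by a Riccati comparison along the rays of $\dist_{\oE}$. This last step uses the formula of Cavalletti and Mondino \cite{CM} for the Laplacian of the distance from an arbitrary closed set. No result of \cite{MS} or \cite{GMS} is invoked.

\subsection*{Organization of the paper}
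Section \ref{sec:prelim} states the background results that we use. In Section \ref{sec:local} we make \eqref{eq:formal} rigorous; this is the only place where minimality enters. Section \ref{sec:sharp} contains the Riccati comparison and completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Calculus and heat flow}

We refer to \cite{AGS,Gigli} for the Hilbert space $H^{1,2}(X)$, the pairing $\nabla u\cdot\nabla w$ and the Laplacian $\Delta$ with domain $D(\Delta)\subset L^2(X)$. We write $\Lip(u)$ for the Lipschitz constant of $u$, $\lip u$ for its slope, and $\LIP_c(U)$ for the Lipschitz functions with compact support in an open set $U$.

The space $X$ is proper, geodesic and locally doubling, and it supports a local Poincar\'e inequality \cite{Rajala}. Hence $\abs{\nabla u}=\lip u$ a.e.\ for locally Lipschitz $u$, by \cite{Cheeger}. Gradients are local: $\nabla u=\nabla w$ a.e.\ on $\{u=w\}$.

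The heat flow $P_t=e^{t\Delta}$ preserves non-negativity. For $u\in\LIP_c(X)$, the spectral theorem shows that $t\mapsto P_tu\in L^2(X)$ is of class $C^1$ on $(0,\infty)$ with derivative $\Delta P_tu$, and that $P_tu\to u$ in $H^{1,2}(X)$ as $t\downarrow0$. The Bakry--\'Emery estimate \cite{AGS,AGMR} gives, for the continuous representative,
\begin{equation}\label{eq:BE}
\Lip(P_tu)\le e^{-Kt}\Lip(u)\,.
\end{equation}

Let $f$ be locally Lipschitz on an open set $U$ and let $\eta\in L^1_{\loc}(U)$. We say that $\Delta f\le\eta$ on $U$ \emph{in the sense of distributions} if
\[
-\int_U\nabla f\cdot\nabla\rho\di\meas\le\int_U\eta\rho\di\meas\quad\text{for all non-negative $\rho\in\LIP_c(U)$}\,.
\]
We write $\bDelta f=\mu$ if $\mu$ is a difference of non-negative Radon measures on $U$ and the left hand side equals $\int\rho\di\mu$ for all $\rho\in\LIP_c(U)$. In that case the distributional bound is equivalent to $\bDelta f\le\eta\meas$.

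\subsection{Sets of finite perimeter}

For a Borel function $w:X\to[0,1]$ and an open set $U$, the total variation is
\[
\abs{Dw}(U):=\inf\Big\{\liminf_{n\to\infty}\int_U\lip w_n\di\meas\,:\,w_n\text{ locally Lipschitz on $U$},\ w_n\to w\text{ in }L^1_{\loc}(U)\Big\}\,.
\]
We set $\Per(E,U):=\abs{D\chi_E}(U)$, and $E$ has locally finite perimeter if this is finite for every ball $U$. Besides the definition, we only need the coarea formula \cite[Proposition 4.2]{Miranda}:
\begin{equation}\label{eq:coarea}
\abs{Dw}(U)=\int_0^1\Per(\{w>s\},U)\di s\,.
\end{equation}

\subsection{The Laplacian of a distance function}

The next statement is the non-smooth form of the expression of volume and Laplacian in normal coordinates. It is used only in Section \ref{sec:sharp}.

\begin{theorem}[Cavalletti--Mondino]\label{thm:CM}
Let $C\subset X$ be closed and non-empty, and let $f:=\dist_C$. There exist a measure space $(Q,\qq)$ and, for $\alpha\in Q$, unit speed geodesics $\gamma_\alpha:[0,\ell_\alpha)\to X$, with $0<\ell_\alpha\le\infty$, and locally Lipschitz functions $h_\alpha:(0,\ell_\alpha)\to(0,\infty)$ such that:
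\begin{itemize}
\item[(i)] for $0\le s<\ell_\alpha$ it holds $f(\gamma_\alpha(s))=s$, and $\gamma_\alpha(0)$ is the only point of $C$ nearest to $\gamma_\alpha(s)$;
\item[(ii)] for every Borel set $A\subset X\setminus C$,
\[
\meas(A)=\int_Q\int_0^{\ell_\alpha}\chi_A(\gamma_\alpha(s))\,h_\alpha(s)\di s\di\qq(\alpha)\,;
\]
\item[(iii)] $\theta_\alpha:=(\log h_\alpha)'$ satisfies $\theta_\alpha'\le-K-\theta_\alpha^2/(N-1)$ in the sense of distributions on $(0,\ell_\alpha)$;
\item[(iv)] $\bDelta f=\theta\meas-\nu$ on $X\setminus C$, where $\nu\ge0$ is a Radon measure singular with respect to $\meas$, and $\theta\in L^1_{\loc}(X\setminus C)$ is a Borel function with $\theta(\gamma_\alpha(s))=\theta_\alpha(s)$ for $\qq$-a.e.\ $\alpha$ and a.e.\ $s$.
\end{itemize}
\end{theorem}

Items (i)--(iii) are in \cite[Section 3]{CM} and item (iv) is \cite[Corollary 4.16]{CM}; we have reversed the orientation of the rays. Item (i) expresses that, once a $\qq$-negligible set is discarded, the rays are maximal and do not branch \cite[Theorem 7.10]{CMi}. See also the summary in \cite[Section 2.3]{BKMW}.

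\section{The Laplacian bound near a minimal boundary}\label{sec:local}

In this section we first rewrite minimality as an integral inequality, corresponding to the last two inequalities in \eqref{eq:formal}. Then we apply it to the maximizer $u_\eps$ and its heat flow.

\begin{lemma}\label{lemma:ibp}
Let $E$ be inner minimizing in a ball $B$. Let $u\in\LIP_c(B)$ be non-negative and let $w\in D(\Delta)$ be Lipschitz. Then
\begin{equation}\label{eq:ibp}
\int_Eu\,\Delta w\di\meas\le\int_E\big(\Lip(w)\abs{\nabla u}-\nabla u\cdot\nabla w\big)\di\meas\,.
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume that $u\le1$. By the definition of perimeter and a truncation, there are locally Lipschitz functions $\chi_n:B\to[0,1]$ such that $\chi_n\to\chi_E$ in $L^1(B)$ and $\int_B\abs{\nabla\chi_n}\di\meas\to\Per(E,B)<\infty$.

For $0<s<1$, the set $\{(1-u)\chi_E>s\}=E\setminus\{u\ge1-s\}$ is a competitor in Definition \ref{def:min}. We apply \eqref{eq:coarea}, and then approximate $(1-u)\chi_E$ by $(1-u)\chi_n$, to get
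\[
\Per(E,B)\le\abs{D((1-u)\chi_E)}(B)\le\liminf_{n\to\infty}\int_B\big((1-u)\abs{\nabla\chi_n}+\chi_n\abs{\nabla u}\big)\di\meas\,.
\]
Cancelling $\Per(E,B)$ leaves
\begin{equation}\label{eq:trace}
\limsup_{n\to\infty}\int_Bu\abs{\nabla\chi_n}\di\meas\le\int_E\abs{\nabla u}\di\meas\,.
\end{equation}
Since $u\chi_n\in\LIP_c(B)$, we can integrate by parts:
\[
\int_Bu\chi_n\Delta w\di\meas=-\int_B\nabla(u\chi_n)\cdot\nabla w\di\meas
\le\Lip(w)\int_Bu\abs{\nabla\chi_n}\di\meas-\int_B\chi_n\nabla u\cdot\nabla w\di\meas\,.
\]
Letting $n\to\infty$ and using \eqref{eq:trace}, we obtain \eqref{eq:ibp}.
\end{proof}

\begin{proposition}\label{prop:local}
Let $z\in\oE$ and assume that $E$ is inner minimizing in $B_{2r}(z)$. Then, in the sense of distributions,
\[
\Delta\dist_{\oE}\le-K\dist_{\oE}\quad\text{on $B_r(z)\setminus\oE$}\,.
\]
\end{proposition}

\begin{proof}
Set $f:=\dist_{\oE}$. Fix a non-negative $\rho\in\LIP_c(B_r(z)\setminus\oE)$ with $\int\rho\di\meas=1$, and let $S:=\supp\rho$. We have to show that
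\begin{equation}\label{eq:goal}
-\int_X\nabla f\cdot\nabla\rho\di\meas\le-K\int_Xf\rho\di\meas\,.
\end{equation}
Let $\cL$ be the convex set of non-negative $1$-Lipschitz functions on $X$. For $0<\eps\le1$ and $u\in\cL$, define
\[
J_\eps(u):=\int_Xu\rho\di\meas-\frac1{2\eps}\int_Eu^2\di\meas\ \in[-\infty,\infty)\,.
\]

\medskip
\textbf{Step 1.} Choice of a maximizer.

Since $f\in\cL$, we only need to consider those $u\in\cL$ with $J_\eps(u)\ge J_\eps(f)$, that is,
\begin{equation}\label{eq:energy}
\frac1{2\eps}\int_Eu^2\di\meas\le\int_X(u-f)\rho\di\meas\,.
\end{equation}
As $\abs{u-u(z)}\le r$ on $B_r(z)$, this implies $\frac12\meas(E\cap B_r(z))\,(u(z)-r)_+^2\le u(z)+r$. By \eqref{eq:norm}, $u(z)$ is therefore bounded by a constant independent of $u$ and $\eps$. The Arzel\`a--Ascoli theorem and Fatou's lemma provide a maximizer $u_\eps$ of $J_\eps$ in $\cL$.

The function $y\mapsto\max_{x\in S}(u_\eps(x)-\dist(x,y))_+$ belongs to $\cL$, agrees with $u_\eps$ on $S$ and is nowhere larger than $u_\eps$. Hence it is a maximizer too, and we may assume that
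\begin{equation}\label{eq:cones}
u_\eps(y)=\max_{x\in S}\big(u_\eps(x)-\dist(x,y)\big)_+\quad\text{for all $y\in X$}\,.
\end{equation}
If $y\notin S$ and $u_\eps(y)>0$, then $u_\eps$ grows with unit speed along a geodesic from $y$ to a point $x$ attaining this maximum, so $\lip u_\eps(y)=1$. On $\{u_\eps=0\}$ the gradient vanishes a.e. Since $E\cap S=\emptyset$, we conclude that
\begin{equation}\label{eq:eikonal}
\abs{\nabla u_\eps}\in\{0,1\}\quad\text{$\meas$-a.e.\ on $E$}\,.
\end{equation}

\medskip
\textbf{Step 2.} Convergence to the distance function.

From now on $\eps\downarrow0$ along a sequence for which $u_\eps$ converges locally uniformly to some $u_0\in\cL$. The right hand side of \eqref{eq:energy} stays bounded for $u=u_\eps$, hence $u_0=0$ a.e.\ on $E$. By \eqref{eq:norm}, $u_0$ vanishes on $\oE$, and so $u_0\le f$. On the other hand, \eqref{eq:energy} gives $\int(u_0-f)\rho\di\meas\ge0$. Therefore $u_0=f$ on $S$ and, by \eqref{eq:energy} again,
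\begin{equation}\label{eq:lim1}
\int_Xu_\eps\rho\di\meas\to\int_Xf\rho\di\meas\,,\qquad\frac1\eps\int_Eu_\eps^2\di\meas\to0\,.
\end{equation}
Since $\max_Sf<r$, after dropping finitely many terms we have $u_\eps\le r$ on $S$. By \eqref{eq:cones}, all the $u_\eps$ are then supported in the compact set $\{\dist_S\le r\}\subset B_{2r}(z)$. In particular they are bounded in $H^{1,2}(X)$, so they converge weakly to $u_0$ in this space. As $\nabla u_0=\nabla f$ a.e.\ on $S$ and $\nabla\rho=0$ a.e.\ outside $S$,
\begin{equation}\label{eq:lim2}
\int_X\nabla u_\eps\cdot\nabla\rho\di\meas\to\int_X\nabla f\cdot\nabla\rho\di\meas\,.
\end{equation}

\medskip
\textbf{Step 3.} Variation along the heat flow.

Fix $\eps$ in the sequence, and write $u:=u_\eps\in\LIP_c(B_{2r}(z))$ and $\sigma:=\rho-\eps^{-1}u\chi_E\in L^2(X)$. For $v\in\cL\cap L^2(X)$, the polynomial $s\mapsto J_\eps(u+s(v-u))$ attains its maximum over $[0,1]$ at $s=0$. Thus
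\[
\int_X(v-u)\sigma\di\meas\le0\,.
\]
By \eqref{eq:BE} we can take $v=e^{Kt}P_tu$. Hence the function
\[
\Phi(t):=e^{Kt}\int_X\sigma P_tu\di\meas\,,
\]
which is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$, has a maximum at $t=0$. By the mean value theorem, $\Phi'(t)\le0$ along a sequence of times $t\downarrow0$. At these times,
\begin{align*}
K\int_X\sigma P_tu\di\meas-\int_X\nabla P_tu\cdot\nabla\rho\di\meas
&\le\frac1\eps\int_Eu\,\Delta P_tu\di\meas\\
&\le\frac1\eps\int_E\big(e^{-Kt}\abs{\nabla u}-\nabla u\cdot\nabla P_tu\big)\di\meas\,,
\end{align*}
where the second inequality follows from Lemma \ref{lemma:ibp} with $w=P_tu$ and from \eqref{eq:BE}. As $t\downarrow0$ we have $P_tu\to u$ in $H^{1,2}(X)$, so the last integral tends to $\int_E(\abs{\nabla u}-\abs{\nabla u}^2)\di\meas$. This vanishes by \eqref{eq:eikonal}. We have proved that
\[
-\int_X\nabla u_\eps\cdot\nabla\rho\di\meas\le-K\int_Xu_\eps\rho\di\meas+\frac K\eps\int_Eu_\eps^2\di\meas\,.
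\]
Letting $\eps\downarrow0$ and using \eqref{eq:lim1} and \eqref{eq:lim2}, we obtain \eqref{eq:goal}.
\end{proof}

\begin{remark}
If $K=0$ and $E$ is inner minimizing in every ball, letting $r\to\infty$ in Proposition \ref{prop:local} already shows that $\dist_{\oE}$ is superharmonic on $X\setminus\oE$.
\end{remark}

\section{From the local bound to the sharp comparison}\label{sec:sharp}

Proposition \ref{prop:local} supplies the initial condition for the Riccati inequality on each ray issuing from $\Omega\cap\partial E$. It remains to integrate this inequality.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:CM} with $C=\oE$ and $f=\dist_{\oE}$, and we abbreviate $\ft:=\ft_{K,N}$. Items (i)--(iv) below refer to that theorem.

\medskip
\textbf{Step 1.} The initial condition.

By Proposition \ref{prop:local} and (iv), every $z\in\Omega\cap\partial E$ is the centre of a ball $B$ such that $\theta\meas-\nu\le-Kf\meas$ on $B\setminus\oE$. Since $\nu$ is singular, $\theta\le-Kf$ a.e.\ on $B\setminus\oE$. Countably many of these balls cover $\Omega\cap\partial E$. By (ii) and (iv), for $\qq$-a.e.\ $\alpha$ with $\gamma_\alpha(0)\in\Omega\cap\partial E$ it follows that
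\begin{equation}\label{eq:initial}
\theta_\alpha(s)\le-Ks\quad\text{for a.e.\ sufficiently small $s>0$}\,.
\end{equation}

\medskip
\textbf{Step 2.} Comparison along a ray.

Fix $\alpha$ satisfying \eqref{eq:initial}. By \eqref{eq:t} we have $\ft'=-K-\ft^2/(N-1)$ and $(c^2)'=2c^2\ft/(N-1)$. Together with (iii), these identities give
\[
\big(c^2(\theta_\alpha-\ft)\big)'\le\frac{c^2}{N-1}\big(\ft^2-\theta_\alpha^2+2\ft(\theta_\alpha-\ft)\big)=-\frac{c^2}{N-1}(\theta_\alpha-\ft)^2\le0
\]
in the sense of distributions on $(0,\ell_\alpha)\cap I_{K,N}$. So $c^2(\theta_\alpha-\ft)$ agrees a.e.\ with a non-increasing function, whose limit at $0$ is non-positive by \eqref{eq:initial}. Hence $\theta_\alpha\le\ft$ a.e.\ on $(0,\ell_\alpha)\cap I_{K,N}$.

If $K\le0$, then $I_{K,N}=\setR$. If $K>0$, then $\ft\to-\infty$ at the right endpoint of $I_{K,N}$; since $\theta_\alpha$ is locally bounded on $(0,\ell_\alpha)$, this endpoint cannot lie in $(0,\ell_\alpha)$. In all cases,
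\begin{equation}\label{eq:ray}
(0,\ell_\alpha)\subset I_{K,N}\quad\text{and}\quad\theta_\alpha\le\ft\ \text{ a.e.\ on $(0,\ell_\alpha)$}\,.
\end{equation}

\medskip
\textbf{Step 3.} Conclusion.

The set $\cK$ is Borel: writing $\Omega\cap\partial E$ as a countable union of compact sets $C_j$, we have $\cK=\bigcup_j\{f=\dist_{C_j}\}$. By (i), a ray that meets $\cK$ starts in $\Omega\cap\partial E$, so \eqref{eq:ray} holds for $\qq$-a.e.\ such ray. By (ii) and (iv), we deduce that $f\in I_{K,N}$ and $\theta\le\ft\circ f$ at $\meas$-a.e.\ point of $\cK\setminus\oE$. Since $\nu\ge0$,
\[
\bDelta f\le\theta\meas\le(\ft\circ f)\,\meas\quad\text{on $\cK\setminus\oE$}\,,
\]
which is \eqref{eq:main}. The function $\ft\circ f$ is locally integrable on this set also for $K>0$, because then $\theta\le\ft\circ f\le0$. The distributional bound on its open subsets follows.

Finally, $X$ is proper and geodesic, so every point of $X\setminus\oE$ has a nearest point in $\oE$, and this point lies on $\partial E$. Hence $\cK\setminus\oE=X\setminus\oE$ when $\Omega=X$.
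\end{proof}

\end{document}
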